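\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sni}{\Sigma_V^{\mathrm{ni}}}
\newcommand{\Siso}{\Sigma_V^{\mathrm{iso}}}
\DeclareMathOperator{\Hess}{Hess}

\title{Rayleigh-Ritz Discriminants\\ of Projective Varieties and Tensor Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a general Hamiltonian, the Rayleigh quotient has a constant number of critical points on a projective variety. The Rayleigh-Ritz discriminant records the Hamiltonians for which critical points collide. We settle the three conjectures of Borovik, Friedman, Ho\c{s}ten and Pfeffer on this discriminant: two are true and one is false.

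For every nonlinear variety, we show that the nonisotropic part is an irreducible hypersurface and that the isotropic factors do not change sign. We compute both degrees when the variety is smooth and its isotropic divisor has normal crossings. This covers rational normal curves and all smooth tensor train varieties, which we classify. We also find the nonisotropic degree for matrices of corank one. Finally, we decide which isotropic factors of a smooth tensor train variety are sums of squares. The first one that is not occurs for $\PP^2\times\PP^1$.
\end{abstract}

\section{Introduction}

Ground states of quantum many-body systems are commonly approximated by minimizing the energy over a family of structured states, such as tensor trains. Algebraically, one fixes a projective variety $V$ and studies the Rayleigh quotient
\[
R_H(\psi)=\frac{\psi^TH\psi}{\psi^T\psi},\qquad \psi\in V,
\]
of a symmetric matrix $H$. Borovik, Friedman, Ho\c{s}ten and Pfeffer proved that for general $H$ the number of complex critical points is a finite constant \cite[Theorem 3.1]{BFHP}. This is the \emph{Rayleigh-Ritz degree} (RR degree) of $V$. Salizzoni, Sodomaco and Weigert computed it for several families \cite{SSW}.

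That theorem does not say which $H$ are general. Critical points collide on the \emph{RR discriminant}. Its real points are the walls where the number of real critical points can change, and it is the locus that homotopy methods must avoid. In \cite{BFHP} the discriminant is split into an isotropic and a nonisotropic part. Its total degree is found there for projective spaces and rational normal curves, and experiments lead to three conjectures:
\begin{itemize}
\item[(A)] For the rational normal curve of degree $e\ge2$, the two parts have degrees $2e$ and $6(e-1)$, respectively \cite[Conjecture 3.14]{BFHP}.
\item[(B)] All irreducible isotropic factors are sums of squares \cite[Conjecture 3.17]{BFHP}.
\item[(C)] For $\PP^1\times\PP^{n-1}$ and $\PP^2\times\PP^{n-1}$, the nonisotropic part has degree $24\binom{n+1}3$ and $24n^2\binom n2$, respectively \cite[Conjecture 3.18]{BFHP}.
\end{itemize}
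Later work has determined the equations \cite{HPSS} and the degrees \cite{RS} of tensor train varieties. To our knowledge, (A), (B) and (C) have remained open.

The closest earlier results concern other discriminants: focal loci \cite{CT}, eigendiscriminants of tensors \cite{ASS}, and discriminants of vector bundles \cite{AboLS}. We follow their method of computing a branch locus from the class of a determinant. Counting critical points with logarithmic forms follows \cite{CHKS}, and the count of cuspidal members of a net is known \cite{Alu,Ded}. Dual varieties of isotropic loci also appear in \cite{Sod}. The new difficulty is that tensor train varieties typically meet the isotropic quadric nontransversally, and this contributes to the count.

In Section~\ref{sec:comp} we describe the components of the discriminant of an arbitrary variety (Theorems~\ref{thm:ni} and~\ref{thm:iso}). Section~\ref{sec:deg} gives our degree formulas (Theorems~\ref{thm:snc} and~\ref{thm:cusp}) and proves (A). In Section~\ref{sec:TT} we turn to tensor trains. We replace the sufficient condition for being a Segre product in \cite[Theorem 5.8]{BFHP} by a necessary and sufficient one, and compute the discriminant degrees of all smooth tensor train varieties (Theorem~\ref{thm:segre}). Conjecture (C) consists of two special cases of Corollary~\ref{cor:matrices}. Theorem~\ref{thm:corank} treats matrices of corank one. In Section~\ref{sec:sos} we disprove (B) (Theorem~\ref{thm:sos}), although its consequence for real Hamiltonians does hold (Corollary~\ref{cor:sign}). Section~\ref{sec:num} compares our formulas with the experiments in \cite{BFHP}.

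\section{Components of the Rayleigh-Ritz Discriminant}\label{sec:comp}

Let $S=\mathrm{Sym}^2(\C^N)$ be the space of symmetric matrices and let $M=\dim\PP(S)$. We write $f_H=\psi^TH\psi$, $q=\psi^T\psi$ and $Q=\{q=0\}$. Throughout, $V\subseteq\PP^{N-1}$ is irreducible of dimension $d\ge1$ and not contained in $Q$. Put $U=V_{\rm reg}\setminus Q$.

The \emph{RR correspondence} $\cR_V\subseteq V\times\PP(S)$ is the closure of the set of pairs $(\psi,H)$ such that $\psi\in U$ is critical for $R_H$. It is irreducible of dimension $M$, and the projection $\pi:\cR_V\to\PP(S)$ has degree equal to the RR degree \cite[Theorem 3.1]{BFHP}. We call $\pi$ \emph{ramified} at a point that is not an isolated reduced point of its fiber. Over $U$, this means that the Hessian of $R_H$ is singular.

The \emph{isotropic part} $\Siso$ is the image of the ramification points over $Q$. The \emph{nonisotropic part} $\Sni$ is the closure of the image of those over $U$. For smooth $V$ these are the definitions in \cite{BFHP}. For singular $V$ we disregard ramification over $V_{\rm sing}$, whose points are not critical points.

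We use the biduality theorem \cite[Chapter 1]{GKZ}: a projective variety $X$ and its dual $X^\vee$ have the same conormal variety. In particular $X^{\vee\vee}=X$, and if $X^\vee$ is a hypersurface then the conormal variety maps birationally onto it. For the second Veronese embedding $\nu_2$, we regard $\nu_2(X)^\vee$ as a subvariety of $\PP(S)$.

\begin{lemma}\label{lem:jets}
At a smooth point of a subvariety of $\PP^{N-1}$, the $2$-jet of $f_H$ takes every value as $H$ ranges over $S$.
\end{lemma}
\begin{proof}
Linear forms realize all $1$-jets, so their products span all $2$-jets.
\end{proof}

\subsection{The Nonisotropic Part}

\begin{theorem}\label{thm:ni}
If $V$ is not a linear space, then $\Sni$ is an irreducible hypersurface. For general $H\in\Sni$, the function $R_H$ has exactly one degenerate critical point in $U$, and its Hessian there has corank one.
\end{theorem}
\begin{proof}
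Parametrize $U$ locally by a holomorphic vector $\psi(x)$ with $q(\psi(x))=1$, and denote derivatives by subscripts. The vectors $\psi,\psi_1,\dots,\psi_d$ form a basis of the tangent space $\widehat T$ of the affine cone. Since $V$ is not linear, $\widehat T$ is not constant. Hence $\psi_{vv}\notin\widehat T$ for general $x$ and $v\in\C^d$.

Write $u\cdot w$ for the linear form $H\mapsto u^THw$. This is the product in the symmetric algebra of $\C^N$. As linear forms in $H$,
\[
\tfrac12\partial_\alpha R_H=\psi\cdot\psi_\alpha,\qquad
\tfrac12\partial_\alpha\partial_vR_H=\psi\cdot\psi_{\alpha v}+\psi_\alpha\cdot\psi_v,\qquad
\tfrac12\partial_v^3R_H=\psi\cdot\psi_{vvv}+3\psi_v\cdot\psi_{vv}.
\]
Reduction modulo $\psi$ shows that the $2d$ forms of the first two kinds are independent whenever $v\ne0$. It also shows that the last form is independent of them when $\psi_{vv}\notin\widehat T$. Therefore
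\[
\mathcal D=\{(x,[v],H):\ dR_H(x)=0,\ \Hess R_H(x)\,v=0\}
\]
is a projective bundle over $\PP(TU)$, irreducible of dimension $M-1$. Its image is dense in $\Sni$. At a general point of $\mathcal D$ we have $\partial_v^3R_H\neq0$, and the Hessian has corank one by Lemma~\ref{lem:jets}.

Let $(\dot x,\dot v,\dot H)$ be tangent to $\mathcal D$ at such a point. The first equation gives
\begin{equation}\label{eq:tangent}
\Hess R_H\,\dot x+dR_{\dot H}=0 .
\end{equation}
If $\dot H=0$, then $\dot x=cv$. Differentiating the second equation and pairing with $v$ gives $c\,\partial_v^3R_H=0$. So $c=0$, and then $\dot v\in\C v$. Thus $\mathcal D\to\PP(S)$ is generically an immersion, and $\Sni$ is an irreducible hypersurface. Pairing \eqref{eq:tangent} with $v$ shows that its tangent hyperplane is $\psi\cdot\psi_v=0$.

By dimension, all preimages of a general $H\in\Sni$ are general points of $\mathcal D$. Suppose that there is a second one, with vectors $\psi'$ and $\psi'_{v'}$. Then $\psi'\cdot\psi'_{v'}$ is proportional to $\psi\cdot\psi_v$. By unique factorization, $[\psi']=[\psi_v]$ and $[\psi'_{v'}]=[\psi]$. So for general $(x,v)$, the vector $\psi_v$ is a smooth point of the cone over $V$, and the tangent space there contains $\psi$. Differentiating the map $(x,v)\mapsto\psi_v$ shows that this tangent space also contains $\psi_1,\dots,\psi_d$ and $\psi_{vv}$. These are $d+2$ independent vectors in a space of dimension $d+1$, a contradiction.
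\end{proof}

\subsection{The Isotropic Part}

\begin{theorem}\label{thm:iso}
Every irreducible hypersurface $\Delta\subseteq\Siso$ equals $\nu_2(Z)^\vee$ for an irreducible subvariety $Z\subseteq V\cap Q$.
\end{theorem}
\begin{proof}
We work with $H\in S$ rather than $\PP(S)$. In the normalization of $\cR_V$ there is a prime divisor $E$ over $Q$ that dominates $\Delta$. Near a general point of $E$, choose analytic coordinates $(t,y)$, and coordinates $(z,y)$ on $S$, such that $E=\{t=0\}$, $\Delta=\{z=0\}$ and $z=t^k$.

The matrix $P=\psi\psi^T/q(\psi)$ has a pole along $E$. The critical value is $\lambda=\operatorname{tr}(PH)$. Since $\psi$ is critical, $d\lambda=\operatorname{tr}(P\,dH)$. So in the coframe $dz,dy_j$, the covector $P$ has the components
\[
P_0=\frac{1}{kt^{k-1}}\frac{\partial\lambda}{\partial t},\qquad P_j=\frac{\partial\lambda}{\partial y_j}.
\]
If $\lambda$ has a pole of order $a>0$, then $P_0$ has a pole of order $a+k$, while the $P_j$ have poles of order at most $a$. If $\lambda$ is holomorphic, then so are the $P_j$, and $P_0$ must have the pole. In both cases the direction of $P$ along $E$ is $dz$.

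Thus the tangent hyperplane of $\Delta$ is $\psi\cdot\psi=0$. This says $\Delta^\vee=\nu_2(Z)$, where $Z$ is the image of $E$ in $V\cap Q$. Biduality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $F$ be a real squarefree form whose complex zero set lies in $\Siso$. Then the real zeros of $F$ have codimension at least two, and $F$ or $-F$ is nonnegative.
\end{corollary}
\begin{proof}
At a real zero with $\nabla F\ne0$, the tangent hyperplane is real. By Theorem~\ref{thm:iso} it is $\psi\cdot\psi=0$ with $\psi\in Q$. But then $[\psi]$ is a real point of $Q$, which is impossible. So all real zeros are singular points of $\{F=0\}$. They have codimension at least two, and their complement is connected.
\end{proof}

\section{Degree of the Rayleigh-Ritz Discriminant}\label{sec:deg}

Let $h$ and $\zeta$ be the hyperplane classes of $\PP^{N-1}$ and $\PP(S)$, and put $L=2h$. We use the same letters for line bundles and their classes. A zero scheme of the expected codimension represents the top Chern class \cite[Proposition 14.1]{Ful}. For a bundle $W$ of rank $r$, the class $c_j(W\otimes L)$ is the degree $j$ part of $c(W)/(1-L)^{r-j+1}$.

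Let $X$ be smooth and projective of dimension $e$, with a morphism to $\PP^{N-1}$, and let $J^1L$ be the bundle of first jets. We set
\begin{equation}\label{eq:taukappa}
\tau(X)=c_e(J^1L)=\int_X\frac{c(\Omega_X)}{(1-L)^2},\qquad
\kappa(X)=e\,\tau(X)+\int_X\frac{(2K_X+eL)\,c(\Omega_X)}{(1-L)^3}.
\end{equation}
If $X$ is embedded, the conormal variety of $\nu_2(X)$ is the zero scheme of the first jet of $f_H$. Its general point has a nondegenerate Hessian by Lemma~\ref{lem:jets}, so it maps generically finitely to $\PP(S)$. Hence $\nu_2(X)^\vee$ is a hypersurface of degree $\tau(X)$.

\subsection{The Logarithmic Hessian}

\begin{theorem}\label{thm:snc}
Let $V$ be smooth and not linear. Write the divisor of $q$ on $V$ as $\sum a_iD_i$, and assume that $D=\sum D_i$ has simple normal crossings. Put $\cE=\Omega_V(\log D)\otimes L$. Then $V$ has RR degree $c_d(\cE)$, and
\begin{equation}\label{eq:main}
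\deg\Sni=d\,c_d(\cE)+(2K_V+D+dL)\,c_{d-1}(\cE)-\sum_{i:\,a_i=1}\tau(D_i).
\end{equation}
The hypersurface components of $\Siso$ are the varieties $\nu_2(D_i)^\vee$ with $a_i=1$.
\end{theorem}
\begin{proof}
\emph{The correspondence.} The form $q\,dR_H$ is a global section of $\cE$, linear in $H$. Let $Y\subseteq V\times\PP(S)$ be its zero scheme. Consider a point that lies on $D_i$ exactly for $i\in I$. Choose coordinates $x_i$ $(i\in I)$ and $x_\alpha$ $(\alpha\notin I)$, and a trivialization of $L$, such that $q=\prod_{i\in I}x_i^{a_i}$. With $f=f_H$, the equations of $Y$ are
\[
\nabla_jf=0\quad(1\le j\le d),\qquad\text{where }\ \nabla_i=x_i\partial_i-a_i,\quad\nabla_\alpha=\partial_\alpha .
\]
On the stratum of $D$ indexed by $I\neq\emptyset$, they read $f=\partial_\alpha f=0$. These are $d-|I|+1$ independent conditions on $H$. So the part $Y_I$ of $Y$ over this stratum is a projective bundle of dimension $M-1$.

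Every component of $Y$ has dimension at least $M$. Hence $Y$ is the closure of its smooth part over $U$. It is a generically reduced local complete intersection, so it is reduced, and $Y=\cR_V$. Its class is
\begin{equation}\label{eq:class}
[Y]=c_d(\cE)+c_{d-1}(\cE)\,\zeta+\cdots .
\end{equation}
In particular the RR degree is $c_d(\cE)$.

\emph{The Hessian.} On $Y$, the matrix $(\nabla_j\nabla_kf)$ is $q$ times the Hessian of $R_H$ in the frame $x_i\partial_i,\partial_\alpha$. Its determinant $\mathfrak h$ is therefore a section of $2(K_V+D)+dL+d\zeta$. Over $U$, the entries of the Hessian are independent linear forms on the fibers of $Y\to V$, by Lemma~\ref{lem:jets}. So $\mathfrak h$ defines a reduced divisor there. Its closure $\mathcal N$ maps birationally onto $\Sni$ by Theorem~\ref{thm:ni}.

We next find the order of $\mathfrak h$ along $Y_I$. By Lemma~\ref{lem:jets}, the functions $x_j$, $c=f$, $g_j=\partial_jf$ and $f_{jk}=\partial_j\partial_kf$ $(j\le k)$ are part of a coordinate system on $V\times S$. The equations of $Y$ become $x_ig_i=a_ic$ and $g_\alpha=0$. At a general point of any component of $Y_I$, all $g_i$ with $i\in I$ are nonzero, and the matrices $(f_{\alpha\beta})$ and $(f_{jk})$ are invertible. So $Y$ is smooth there, and $c$ and each $x_i$ vanish to order one along $Y_I$. Thus $D|_Y$ has order $|I|$ along $Y_I$. For $i,j\in I$ we have on $Y$
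\[
\nabla_i\nabla_jf=c\,(\delta_{ij}a_i-a_ia_j)+x_ix_jf_{ij},\qquad
\nabla_i\nabla_\alpha f=x_if_{i\alpha},\qquad
\nabla_\alpha\nabla_\beta f=f_{\alpha\beta}.
\]
With $a_I=\sum_{i\in I}a_i$, this gives
\[
\mathfrak h=c^{|I|}\Big((1-a_I)\det(f_{\alpha\beta})\prod_{i\in I}a_i+O(c)\Big).
\]
If $a_I>1$, the order is $|I|$. Otherwise $I=\{i\}$ and $a_i=1$, and then $\mathfrak h=x_i^2\det(f_{jk})$ has order two. We conclude that
\[
\operatorname{div}(\mathfrak h)=\mathcal N+D|_Y+\sum_{i:\,a_i=1}\overline{Y_{\{i\}}} .
\]
Here $\overline{Y_{\{i\}}}$ is the conormal variety of $\nu_2(D_i)$. Intersecting with $\zeta^{M-1}$ and using \eqref{eq:class} yields \eqref{eq:main}.

\emph{The isotropic part.} A hypersurface in $\Siso$ must be the image of a component of some $\overline{Y_I}$ on which $\pi$ is everywhere ramified. Along $Y_I$, the Jacobian determinant of the equations $\nabla_jf$ with respect to $x$ is $(1-a_I)\det(f_{\alpha\beta})\prod_{i\in I}g_i$. It vanishes identically if and only if $a_I=1$.
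\end{proof}

\begin{corollary}
Conjecture \textup{(A)} holds.
\end{corollary}
\begin{proof}
On the curve $[s^e:s^{e-1}t:\dots:t^e]$ we have $q=(s^{2e+2}-t^{2e+2})/(s^2-t^2)$, which has $2e$ simple roots. So $\Siso$ consists of $2e$ hyperplanes. Since $c_1(\cE)=4e-2$, formula \eqref{eq:main} gives $(4e-2)+(4e-4)-2e=6(e-1)$.
\end{proof}

\subsection{Cuspidal Quadrics}

A second method needs no normal crossings. Let $X$ be as in \eqref{eq:taukappa}, with $e\ge1$. Define $\cK(X)\subseteq X\times\PP(S)$ by the vanishing of the first jet and of the Hessian determinant of $f_H$. If it has the expected dimension $M-2$, then its degree over $\PP(S)$ is
\[
\zeta^{M-2}\,(2K_X+eL+e\zeta)\,c_{e+1}(J^1L\otimes\cO(\zeta))=\kappa(X).
\]
If $X$ is embedded, then $\cK(X)$ is reduced of dimension $M-2$ by Lemma~\ref{lem:jets}.

\begin{theorem}\label{thm:cusp}
Let $V$ be nonlinear, and let $X\to V$ be a resolution that is an isomorphism over $V_{\rm reg}$. Assume that the part of $\cK(X)$ over $V_{\rm sing}$ has dimension less than $M-2$. (If $V$ is smooth, take $X=V$.) Let $B\subseteq X$ be the zero scheme of the first jet of $q$.
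\begin{enumerate}
\item We have $\deg\Sni\le\kappa(X)$. Equality holds if and only if every singular point of the divisor of $q$ on $X$ is an ordinary double point.
\item If $B$ is smooth of pure positive dimension and embeds in $\PP^{N-1}$, then $\deg\Sni=\kappa(X)-\kappa(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis and Lemma~\ref{lem:jets} show that $\cK=\cK(X)$ is irreducible and reduced of dimension $M-2$. A point $\psi\in U$ is a degenerate critical point of $R_H$ with value $\lambda$ if and only if $(\psi,H-\lambda\,\Id)\in\cK$. So $\Sni$ is a cone with vertex $\Id$. By Theorem~\ref{thm:ni}, projection from $\Id$ maps $\cK$ birationally onto the base of this cone in $\PP(S/\C\,\Id)$.

It follows that $\deg\Sni=\kappa(X)-\mu$, where $\mu$ is the multiplicity at $\Id$ of the image of $\cK$ in $\PP(S)$. Now $\mu=0$ if and only if $\Id$ is not in this image. This proves the first statement.

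For the second, blow up $\Id$ in $\PP(S)$. Then $\mu$ is the degree over $\PP(S/\C\,\Id)$ of the exceptional divisor of the strict transform of $\cK$. This divisor lies over $B$. Since the scheme $B$ is smooth, the Hessian of $q$ is nondegenerate on its normal bundle. So there are local coordinates $(u,y)$ on $X$ with $q=\sum u_i^2$ and $B=\{u=0\}$.

In a chart of the blow-up, write $H=\Id+\varepsilon H'$. The equations $\partial_uf_H=0$ have a unique local solution $u=u_0(y,\varepsilon,H')$, and it is divisible by $\varepsilon$. Substituting it into $f_H$ gives $\varepsilon\varphi(y,\varepsilon,H')$, where $\varphi(y,0,H')=f_{H'}|_B$. For $\varepsilon\ne0$, the scheme $\cK$ is defined by the $d+2$ equations
\[
u=u_0,\qquad\varphi=0,\qquad\partial_y\varphi=0,\qquad\det(\partial_y^2\varphi)=0 .
\]
At $\varepsilon=0$ these define $\cK(B)\subseteq B\times\PP(S/\C\,\Id)$, which has dimension $M-3$. So they define a complete intersection with no component in $\{\varepsilon=0\}$, and this is the strict transform. Its exceptional divisor is $\cK(B)$, so $\mu=\kappa(B)$.
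\end{proof}

\begin{example}
The cubic scroll in \cite[Example 3.16]{BFHP} meets $Q$ in a smooth curve $D$ of genus two. Here $L^2=12$, $K_VL=-10$, $K_V^2=8$ and $c_2(\Omega_V)=4$. We obtain $\deg\Sni=\kappa(V)=48$ and $\deg\Siso=\tau(D)=26$, as computed there.
\end{example}

\section{Discriminants of Tensor Train Varieties}\label{sec:TT}

Fix $\mathbf k=(k_0,\dots,k_n)$ and $\mathbf r=(r_1,\dots,r_n)$. The \emph{tensor train variety} $V_{\mathbf k,\mathbf r}$ consists of the tensors in $\PP(\C^{k_0}\otimes\dots\otimes\C^{k_n})$ whose $(k_0\cdots k_{i-1})\times(k_i\cdots k_n)$ flattening has rank at most $r_i$ for all $i$ \cite[Lemma 5.2]{BFHP}.

\subsection{Smooth Tensor Train Varieties}

Cut the path $0,1,\dots,n$ between $i-1$ and $i$ whenever $r_i=1$. We call the resulting intervals \emph{blocks}.

\begin{theorem}\label{thm:smooth}
The following are equivalent.
\begin{enumerate}
\item $V_{\mathbf k,\mathbf r}$ is smooth.
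\item $V_{\mathbf k,\mathbf r}$ is a Segre product of projective spaces.
\item For every block $\{a,\dots,b\}$ and all $a<i\le b$, we have $r_i\ge\min(k_a\cdots k_{i-1},\,k_i\cdots k_b)$.
\end{enumerate}
In this case there is one factor $\PP^{k_a\cdots k_b-1}$ for each block.
\end{theorem}
\begin{proof}
By \cite[Lemma 5.6]{BFHP}, $V_{\mathbf k,\mathbf r}$ is the Segre product of the tensor train varieties of its blocks. Condition (3) says that each of these fills its ambient space. So (3) implies (2), which implies (1).

Within a block all $r_i\ge2$. The variety of the block therefore contains the line through any two tensors of rank one. As these tensors span the ambient space, the tangent space at each of them is the whole space. So a smooth block variety fills its ambient space, and (1) implies (3).
\end{proof}

\begin{theorem}\label{thm:segre}
Let $V=\PP^{m_1}\times\dots\times\PP^{m_k}$ in its Segre embedding, with $k\ge2$ and all $m_i\ge1$. Put $d=\sum m_i$, $h=\sum h_i$ and $\Pi=\prod_i(1-h_i)^{m_i+1}$. The hypersurface components of $\Siso$ have total degree
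\[
\iota=[h_1^{m_1}\cdots h_k^{m_k}]\ \frac{\Pi}{(1-2h)^2}\sum_i\frac{2h_i}{1-2h_i},
\]
where brackets denote a coefficient. The irreducible hypersurface $\Sni$ has degree
\[
[h_1^{m_1}\cdots h_k^{m_k}]\ \frac{\Pi}{\prod_i(1-2h_i)}\left(\frac d{1-2h}+\frac{2\sum_i(d-m_i)h_i}{(1-2h)^2}\right)-\iota .
\]
\end{theorem}
\begin{proof}
On $V$, the form $q$ is the product of the standard quadratic forms of the factors. So its divisor is $D=D_1+\dots+D_k$, where $D_i$ is the preimage of the isotropic quadric in $\PP^{m_i}$. It is reduced with simple normal crossings. (If $m_i=1$, then $D_i$ has two disjoint components.) We have $[D_i]=2h_i$ and $c(\Omega_V)=\Pi$. Hence $c(\Omega_{D_i})=\Pi/(1-2h_i)$, $c(\Omega_V(\log D))=\Pi/\prod_i(1-2h_i)$, and $2K_V+D+dL=2\sum_i(d-m_i)h_i$. Now apply Theorem~\ref{thm:snc}.
\end{proof}

\begin{corollary}\label{cor:matrices}
For $V=\PP^{m-1}\times\PP^{n-1}$ with $m,n\ge2$,
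\[
\deg\Sni=24\sum_{j\ge0}4^j\binom{j+2}2\left[\binom{m+1}{j+3}\binom{n+1}{j+3}-\binom m{j+3}\binom n{j+3}\right].
\]
In particular, Conjecture \textup{(C)} holds.
\end{corollary}
\begin{proof}
Put $a=m-1$ and $b=n-1$. Substitute $h_1=x/(1+x)$ and $h_2=y/(1+y)$. For any power series $\phi$, a change of variables in the residue gives
\[
[h_1^ah_2^b]\ \Pi\,\phi=[x^ay^b]\ \frac{\phi}{(1+x)^2(1+y)^2}.
\]
Write $u=2h_1$, $v=2h_2$, $G=1-u-v$ and $\rho=1/((1-x^2)(1-y^2))$. Theorem~\ref{thm:segre} becomes
\[
\deg\Sni=[x^ay^b]\ \frac\rho{G^2}\big(a(1-u)+b(1-v)-(u+v-2uv)\big).
\]
We may replace multiplication by $a$ and $b$ with the operators $x\partial_x$ and $y\partial_y$. With $p(t)=t(1-t)(2-t)$, we have
\[
x\partial_x\,\frac{\rho(1-u)}{G^2}=\rho\left(\frac{p(u)}{G^3}-\frac{u(1-u)}{G^2}\right),
\]
and likewise for $y$. Adding the terms, the degree is the coefficient of $x^ay^b$ in
\[
\rho\,\frac{p(u)+p(v)-p(u+v)}{G^3}=\frac{3\rho\,uv(2-u-v)}{G^3}
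=\frac{24\,xy\,(1-xy)}{(1-x)(1-y)\big((1-x)(1-y)-4xy\big)^3}.
\]
Expanding in powers of $4xy/((1-x)(1-y))$ gives the formula. For $m=2$ it equals $24\binom{n+1}3$. For $m=3$ it equals $24\big(4\binom{n+1}3-\binom n3+12\binom{n+1}4\big)=24n^2\binom n2$.
\end{proof}

\begin{corollary}\label{cor:binary}
For $V=(\PP^1)^k$ with $k\ge2$,
\[
\iota=2^kk!\sum_{i=0}^{k-1}(-1)^i\,\frac{k-i}{i!}\qquad\text{and}\qquad\deg\Sni=2^kk!\,k^2-\iota .
\]
\end{corollary}
\begin{proof}
Here $c(\Omega_V(\log D))=1$ and $2K_V+D+kL=(k-1)L$. So the first two terms of \eqref{eq:main} add up to $k^2L^k=2^kk!\,k^2$. The divisor $D$ consists of $2k$ copies of $(\PP^1)^{k-1}$. By \eqref{eq:taukappa}, each has $\tau=2^{k-1}(k-1)!\sum_i(-1)^i(k-i)/i!$.
\end{proof}

\subsection{Matrices of Corank One}

We now treat a family of singular tensor train varieties, with $\mathbf k=(m,n)$ and $\mathbf r=(m-1)$.

\begin{theorem}\label{thm:corank}
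Let $V$ be the variety of $m\times n$ matrices of rank less than $m$, where $3\le m\le n$. Let
\[
X=\{(a,\psi)\in\PP^{m-1}\times\PP^{mn-1}:a^T\psi=0\},
\]
and let $B\subseteq\PP^{m-1}\times\PP^{n-1}$ be the product of the two isotropic quadrics. Then $\deg\Sni=\kappa(X)-\kappa(B)$.
\end{theorem}
\begin{proof}
We check the hypotheses of Theorem~\ref{thm:cusp}. The variety $X$ is smooth, and $X\to V$ is an isomorphism over the matrices of rank $m-1$, which form $V_{\rm reg}$. By Lagrange multipliers, the first jet of $f_H$ vanishes at $(a,\psi)$ if and only if
\begin{equation}\label{eq:lagr}
H\psi=ab^T\quad\text{and}\quad\psi b=0\qquad\text{for some }b\in\C^n .
\end{equation}
Here $H\psi$ is read as an $m\times n$ matrix.

The matrices of rank $m-j$ have codimension $j(n-m+j)$. For each of them, $a$ ranges over $\PP^{j-1}$, $b$ ranges over $\C^{n-m+j}$, and $H$ satisfies $mn$ independent linear conditions. So the corresponding triples $(a,\psi,H)$ form an irreducible set of dimension
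\[
M-1-(j-1)(n-m+j-1).
\]
For $j\ge2$ this is less than $M-2$, unless $j=2$ and $m=n$.

In that case we show that the Hessian is generically nondegenerate. Up to a scalar, it is $f_H(\dot\psi)-2\dot a^T\dot\psi\,b$. The differential of $X\to V$ has a one-dimensional kernel, spanned by $(a',0)$, where $a$ and $a'$ form a basis of $\ker\psi^T$. If $b\neq0$, this vector pairs nontrivially with some tangent vector $(0,\dot\psi)$. By adding to $H$ a symmetric matrix that kills $\psi$, we can add to the Hessian any quadratic form on the quotient by the kernel. A general choice makes it nondegenerate. So $\cK(X)$ has dimension less than $M-2$ over $V_{\rm sing}$.

Finally, take $H=\Id$. Then \eqref{eq:lagr} and $a^T\psi=0$ are equivalent, scheme-theoretically, to $\psi=ab^T$ and $a^Ta=b^Tb=0$. This is the smooth variety $B$ in its Segre embedding.
\end{proof}

Both numbers are coefficient extractions in \eqref{eq:taukappa}. With $s$ the hyperplane class of $\PP^{m-1}$, we have $[X]=(s+h)^n$ and $c(\Omega_X)=(1-s)^m(1-h)^{mn}/(1-s-h)^n$. For $B$, we have $[B]=4h_1h_2$, $h=h_1+h_2$ and $c(\Omega_B)=(1-h_1)^m(1-h_2)^n/((1-2h_1)(1-2h_2))$.

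\section{Sums of Squares}\label{sec:sos}

For $V=\PP^{N-1}$, the isotropic factor is the discriminant of a symmetric matrix, which is a sum of squares \cite{Ily}. The other smooth tensor train varieties are the products in Theorem~\ref{thm:segre}. Let $F_i$ be the reduced equation of $\nu_2(D_i)^\vee$. We take it to have rational coefficients and, by Corollary~\ref{cor:sign}, to be nonnegative. These are the isotropic factors over $\mathbb Q$.

\begin{theorem}\label{thm:sos}
Let $V=\PP^{m_1}\times\dots\times\PP^{m_k}$ with $k\ge2$ and all $m_i\geq1$. Then $F_i$ is a sum of squares of real polynomials if and only if $m_i=1$. In particular, Conjecture \textup{(B)} is false.
\end{theorem}

As in Hilbert's classical examples, the obstruction is that the real zeros impose too many conditions on forms of half the degree.

\begin{proof}
If $m_i=1$, then $D_i$ has two conjugate components. So $F_i=G\overline G=(\operatorname{Re}G)^2+(\operatorname{Im}G)^2$ for a complex form $G$. Now assume $m_1\ge2$, and put $Z=D_1$ and $F=F_1$. Then $Z$ is smooth and irreducible of dimension $e=d-1\ge2$, and $F$ is irreducible over $\C$ of degree $\tau=\tau(Z)$.

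\emph{Step 1: $\tau>8e$.} The bundle $W=J^1\cO_Z(1)$ is globally generated. So all terms of $\tau=\sum_j(j+1)h^jc_{e-j}(W)$ are nonnegative. We have $h^e=\deg Z\ge2e$, because $\deg Z$ is twice a multinomial coefficient with at least two positive parts. If $g$ is the sectional genus, then $h^{e-1}c_1(W)=2g-2+2\deg Z\ge4e-2$. Hence $\tau\ge2e(e+1)+e(4e-2)=6e^2>8e$.

\emph{Step 2: a consequence of being a sum of squares.} Suppose that $F$ is a sum of squares, and let $G^2\ne0$ be one of them. Then $G$ has degree $\tau/2$ and vanishes at all real zeros of $F$. For $z\in Z$, let $\Lambda_z\subseteq S$ be the space of $H$ such that $f_H|_Z$ is singular at $z$. The zero set of $F$ is the union of the $\Lambda_z$.

The space $\Lambda_z\cap\Lambda_{\bar z}$ is defined over $\mathbb R$, so $G$ vanishes on it. The pairs $(z,\bar z)$ are Zariski dense in $Z\times Z$. Hence $G$ vanishes on $\Lambda_z\cap\Lambda_{z'}$ for all $(z,z')$ in the open set where this space has minimal dimension.

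Fix a general $z$. Since $F$ does not divide $G$, the form $G$ is nonzero on $\Lambda_z$. It vanishes on the closure $\Gamma\subseteq\PP(\Lambda_z)$ of the union of the $\PP(\Lambda_z\cap\Lambda_{z'})$ over general $z'$. We obtain a contradiction by showing that $\Gamma$ is a hypersurface of degree greater than $\tau/2$.

\emph{Step 3: an incidence scheme.} Let $\widetilde Z$ be the blow-up of $Z$ at $z$, with exceptional divisor $E$. The elements of $\Lambda_z$ give sections of $A=L-2E$. Let $\cW\subseteq\widetilde Z\times\PP(\Lambda_z)$ be the zero scheme of their first jets, and put $\ell=\dim\PP(\Lambda_z)$. Every component of $\cW$ has dimension at least $\ell-1$.

Let $T\subseteq\widetilde Z$ be the strict transform of the union of the lines in $Z$ through $z$. As $Z$ is cut out scheme-theoretically by quadrics, projection from $z$ is an injective immersion on $\widetilde Z\setminus T$. Along $T$, its differential has a one-dimensional kernel. The space $\Lambda_z$ contains all quadratic cones with vertex $z$. So $\Lambda_z\to J^1A$ is surjective off $T$ and has rank at least $e$ on $T$.

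Thus $\cW$ has a reduced component $\cW_0$ of dimension $\ell-1$ that dominates $\widetilde Z$, and its image is $\Gamma$. The part of $\cW$ over $T$ has dimension at most $\dim T+\ell-e$. Each line in $Z$ moves in only one factor. So the components of $T$ have dimensions $m_2,\dots,m_k$, and also $m_1-2$ if $m_1\ge3$. Hence $\dim T\le e-2$ and $\cW=\cW_0$, unless $k=2$ and $m_1=2$.

In that case $Z$ is the product of a conic and $\PP^{e-1}$. Take a local coordinate $s$ on the conic and coordinates $[w:y]$ on $\PP^{e-1}$, with $z=\{s=0,\ y=0\}$. Then $T\setminus E$ is given by $s=0$. The elements of $\Lambda_z$ restrict to
\[
f=\alpha(y)+s\big(w\beta(y)+\gamma(y)\big)+O(s^2),
\]
with arbitrary quadrics $\alpha,\gamma$ and an arbitrary linear form $\beta$. There is one further component of $\cW$. It is given by $s=0$, by $y$ being a singular point of $\alpha$, and by $w\beta(y)+\gamma(y)=0$. It is generically reduced, because $\partial_wf=s(\beta(y)+O(s))$ and the other $e$ equations are independent linear conditions on $H$. It maps birationally onto the hypersurface $\{\det\alpha=0\}$, which has degree $e-1$.

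\emph{Step 4: the degree of $\Gamma$.} The degree of $\cW$ over $\PP(\Lambda_z)$ is $c_e(J^1A)$. By \cite[Section 15.4]{Ful}, $c(\Omega_{\widetilde Z})=c(\Omega_Z)+(1-E)(1+E)^e-1$, and $E^e=(-1)^{e-1}$. Therefore
\[
c_e(J^1A)=\tau+(-1)^{e-1}[t^e]\frac{(1-t)(1+t)^e}{(1+2t)^2}
=\tau+(-1)^{e-1}[u^e]\frac{1-2u}{(1+u)^2}=\tau-3e-1,
\]
where $u=t/(1+t)$. By Steps 3 and 1, the degree of $\cW_0$ is at least $\tau-4e>\tau/2$. In particular $\Gamma$ is a hypersurface. The system $\Lambda_z$ maps $\widetilde Z$ birationally onto its image, and $\cW_0$ is birational to the conormal variety of that image. By biduality, $\cW_0\to\Gamma$ is birational. So $\deg\Gamma>\tau/2$.
\end{proof}

\begin{example}
For $V=\PP^2\times\PP^1$, the isotropic factor $F_1$ is irreducible of degree $28$. Here $\Gamma$ has degree $20$, which exceeds $14$. So $F_1$ is nonnegative but not a sum of squares.
\end{example}

\section{Comparison with Numerical Experiments}\label{sec:num}

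Table~\ref{tab} evaluates Theorems~\ref{thm:segre} and~\ref{thm:corank}. We write $(2)_n$ for a sequence of $n$ twos. Together with Corollary~\ref{cor:matrices}, the table accounts for every discriminant degree in \cite[Tables 2 and 4]{BFHP}. There is one discrepancy: for $(\PP^1)^4$, the numerical count $5438$ is two short of the true degree.

\begin{table}[h]
\centering\small
\begin{tabular}{cccrrr}
\toprule
$\mathbf k$&$\mathbf r$&variety&$\iota$&$\deg\Sni$&value in \cite{BFHP}\\
\midrule
$(2)_3$&$(1,1)$&$(\PP^1)^3$&72&360&360\\
$(2)_4$&$(1,1,1)$&$(\PP^1)^4$&704&5440&5438\\
$(2)_4$&$(1,2,1)$&$\PP^3\times(\PP^1)^2$&1072&6000&6000\\
$(2)_5$&$(1,1,1,1)$&$(\PP^1)^5$&8480&87520&\\
$(2)_5$&$(1,2,1,1)$&$\PP^3\times(\PP^1)^3$&14784&130368&\\
$(2)_6$&$(1,1,1,1,1)$&$(\PP^1)^6$&118656&1540224&\\
\midrule
$(3,3)$&$(2)$&corank one&&$2646-216=2430$&2430\\
$(3,4)$&$(2)$&corank one&&$12024-1080=10944$&10944\\
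$(3,5)$&$(2)$&corank one&&$35010-3360=31650$&\\
\bottomrule
\end{tabular}
\caption{Degrees of RR discriminants of tensor train varieties.}\label{tab}
\end{table}

The results of Section~\ref{sec:comp} apply to all tensor train varieties, but our degree formulas do not. For singular tensor train varieties other than those in Theorem~\ref{thm:corank}, the degree of the irreducible hypersurface $\Sni$ remains open.

\end{document}
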